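\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{KOVALEVSKAYA EXPONENTS AT SINGULAR POINTS OF POISSON STRUCTURES}

\begin{abstract}
The known pairing relations for Kovalevskaya exponents are counted by the rank of the Poisson tensor at the balance, and are lost when this rank drops. For a Poisson structure of nonzero degree we obtain integer resonances counted by the dimension of the scale-invariant symplectic leaves that accumulate at the balance. In particular, a generically nondegenerate structure forces $n/2$ independent resonances at every balance. For Hamilton equations we find all the spectra that can occur with a given bracket at a given balance. The examples show that the bounds are sharp, and determine when the Barnett--London equations of an asymmetric body with diagonal magnetization are Hamiltonian.
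\end{abstract}

\section{Quasihomogeneous systems. Kovalevskaya exponents}

Let $\Gamma=\mathrm{diag}(g_1,\ldots,g_n)$ and $D=\sum g_ix^i\partial/\partial x^i$. A system
\begin{equation}\label{sys}
\dot x^i=v^i(x^1,\ldots,x^n),\qquad i=1,\ldots,n,
\end{equation}
is {\it quasihomogeneous} if $[D,v]=v$. Put $w=v+D$. A {\it balance} is a point $C\in\mathbb C^n$ with $w(C)=0$ and $\Gamma C\ne0$. It gives the solution $x^i=C_it^{-g_i}$. The linear part $K$ of $w$ at $C$ is the {\it Kovalevskaya matrix}, and its eigenvalues $\rho=(\rho_1,\ldots,\rho_n)$ are the {\it Kovalevskaya exponents} \cite{Yo}. The vector $\Gamma C$ is an eigenvector of $K$ with eigenvalue $-1$. All fields are assumed holomorphic near $C$ unless we say otherwise.

A tensor field $T$ is an {\it invariant of degree $m$} if $L_vT=0$ and $L_DT=mT$. Then $L_wT=mT$. Kozlov \cite{Ko} showed that an invariant with $T(C)\ne0$ forces a linear relation between the exponents. For the canonical bracket the exponents split into pairs \cite{Lo,Ko,Ch}. Borisov and Dudoladov \cite{BD} extended the pairing to invariants of type $(2,0)$: if $T$ is skew-symmetric and $\mathrm{rank}\,T(C)=2r$, there are $r$ disjoint pairs with
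\begin{equation}\label{pair}
\rho_i+\rho_j=-m.
\end{equation}
Recently Zhao, Shi, Li, Xu and Huang \cite{Zh} removed the condition $T(C)\ne0$ from Kozlov's theorem. Their conclusion is the existence of one resonance.

Balances often lie where a Poisson tensor is highly degenerate. A Toda lattice with any number of particles has balances with $r=1$, and there (\ref{pair}) gives a single relation. We shall see that the Jacobi identity, which the theorems of \cite{BD,Zh} do not use, restores the missing relations.

\section{Invariant Poisson structures}

Let $J$ be a Poisson structure which is an invariant of degree $m$ of (\ref{sys}). We write $\{f,g\}=\sum J^{ik}\partial_if\,\partial_kg$ and $X_f(g)=\{g,f\}$. If $L_ZJ=cJ$ with $c$ constant, then
\begin{equation}\label{conf}
[Z,X_f]=X_{Zf+cf}.
\end{equation}
Consider the set
$$
\mathcal N=\{x:\ w(x)\in\mathrm{Im}\,J(x)\}.
$$
It contains $C$. For Hamiltonian $v$ it consists of the points where $D$ is tangent to the symplectic leaf. Three ranks will be used:
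\begin{itemize}
\item $2r$ is the rank of $J(C)$;
\item $2l$ is the largest rank that $J$ takes on $\mathcal N$ in every neighbourhood of $C$;
\item $2R$ is the generic rank of $J$ near $C$.
\end{itemize}
Clearly $r\le l\le R$. If $\det J\not\equiv0$, then $l=n/2$, whatever $J(C)$ is. For Hamilton equations on a semisimple Lie algebra with $g_i=1$, the set $\mathcal N$ is the nilpotent cone. Regular elements are dense in it, so $l=R$ at every balance.

Linear relations between the exponents are called {\it independent} if their vectors of coefficients at $\rho_1,\ldots,\rho_n$ are linearly independent.

\medskip
{\bf Theorem 1.} {\it Let $m\ne0$. Then the Kovalevskaya exponents satisfy at least $l$ independent relations of the forms
\begin{equation}\label{res}
\rho_i+\rho_j+m=(k,\rho),\qquad \rho_i=(k,\rho),\qquad k\in\mathbb Z_{\ge0}^n,
\end{equation}
and $r$ of these can be taken to be the pairings \eqref{pair}. If $\det J\not\equiv0$, there are $n/2$ independent relations of the first form.

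If moreover $v=X_H$, where $DH=(1-m)H$, and relations $(k,\rho)=1-m$ are also admitted, then there are at least $l+1$ independent relations.}

\medskip
The proof combines two known ideas: the torus attached to a Poincar\'e--Dulac normal form (see \cite{Zu}), and the isotropy of torus orbits in an exact symplectic manifold. The work lies in applying them at a singular point, where the normal form may diverge and the torus need not be tangent to the leaves.

\medskip
{\it Proof.}

1. {\it Normal form.} Choose formal coordinates $y$ centred at $C$ in which
$$
w=w_s+w_n,\qquad w_s=\sum\rho_iy_i\partial_i,\qquad [w_s,w_n]=0,
$$
and the linear part of $w_n$ is nilpotent. Put $\mathcal O=\mathbb C[[y]]$. On each space of jets of tensors, $L_{w_s}$ is the semisimple part of $L_w$. Hence $L_{w_s}J=mJ$. So each monomial $y^k\partial_i\wedge\partial_j$ of $J$ gives a relation of the first form (\ref{res}), and each monomial $y^k\partial_i$ of $w$ gives one of the second form. A nonzero Pfaffian of order $2r$ of $J(C)$ gives $r$ disjoint, hence independent, pairings with $k=0$.

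Let $\mathfrak s$ be the space of fields $\delta=\sum a_iy_i\partial_i$, $a\in\mathbb C^n$, with $L_\delta J=0$ and $[\delta,w]=0$. These conditions say that $a$ is annihilated by the coefficient vectors of all the relations just found. It is therefore enough to prove that $\dim\mathfrak s\le n-l$.

2. {\it An invariant prime ideal.} Write $J^j$ for the exterior powers of $J$. Let $\mathfrak a\subset\mathcal O$ be the ideal generated by the components of $J^{l+1}$ and of $w\wedge J^l$. Both tensors are multiplied by constants under $L_w$ and are annihilated by $L_\delta$, $\delta\in\mathfrak s$. For $f\in\mathcal O$ we have $L_{X_f}J=0$, and by (\ref{conf})
$$
L_{X_f}(w\wedge J^l)=-X_{wf+mf}\wedge J^l .
$$
The right side is a constant multiple of the contraction of $J^{l+1}$ with $d(wf+mf)$. Thus $\mathfrak a$ is stable under $w$, $\mathfrak s$ and all $X_f$.

By the definition of $l$, there are points arbitrarily close to $C$ at which $J^{l+1}$ and $w\wedge J^l$ vanish but $J^l$ does not. So some component of $J^l$ has no power in the corresponding ideal of convergent series. It has no power in $\mathfrak a$ either, since completion is faithfully flat. Choose a minimal prime $\mathfrak p$ over $\mathfrak a$ that does not contain this component. In a Noetherian $\mathbb Q$-algebra, a derivation preserving an ideal preserves its minimal primes \cite{Se}. Hence $w$, $\mathfrak s$ and all $X_f$ act on the fraction field $\mathbb F$ of $\mathcal O/\mathfrak p$.

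Let $E$ and $A$ be the $\mathbb F$-spans of the derivations $X_f$ and of $\mathfrak s$ respectively. Over $\mathbb F$ the matrix $J$ has rank $2l$ and $w\wedge J^l=0$. Therefore
$$
\dim E=2l,\qquad w\in E.
$$
Put $S=\{i:\ y_i\notin\mathfrak p\}$. An element of $A+E$ is determined by its values on the $y_i$, $i\in S$, so $\dim(A+E)\le|S|$. Also $\dim A$ equals the dimension of the image of $\mathfrak s$ under $a\mapsto(a_i)_{i\in S}$, so $\dim\mathfrak s\le\dim A+n-|S|$. Together these give
\begin{equation}\label{count}
\dim\mathfrak s\le n-2l+\dim(A\cap E).
\end{equation}

3. {\it The form on $E$.} The space $E$ is closed under commutators and carries the nondegenerate skew form $\omega(X_f,Y)=Y(f)$. The differential $d\omega$, defined by the usual Cartan formula, is $\mathbb F$-trilinear. It vanishes on triples of fields $X_f$ by the Jacobi identity, so $d\omega=0$. By (\ref{conf}), commutation with $w$ or with $\delta\in\mathfrak s$ preserves $E$, and
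$$
L_w\omega=-m\omega,\qquad L_\delta\omega=0.
$$

4. {\it The space $A\cap E$ is isotropic.} Choose $\delta_1,\ldots,\delta_d\in\mathfrak s$ forming a basis of $A$, and put
$$
U=\Bigl\{c\in\mathbb F^d:\ \sum c_j\delta_j\in E\Bigr\}.
$$
If $Z=w$ or $Z\in\mathfrak s$, then $[Z,\sum c_j\delta_j]=\sum Z(c_j)\delta_j$. So $U$ is stable under the componentwise action of $Z$. Let $c$ belong to the reduced row echelon basis of $U$. Then $Z(c)$ lies in $U$ and has zeros in all pivot positions, whence $Z(c)=0$. Thus $A\cap E$ has a basis whose elements commute with $w$, with $\mathfrak s$ and with one another.

Let $X,Y$ belong to this basis. The elements $\omega(Y,w)$ and $\omega(w,X)$ are annihilated by every $\delta_j$, and hence by $X$ and $Y$. Since $w\in E$,
$$
0=d\omega(w,X,Y)=w\,\omega(X,Y)+X\omega(Y,w)+Y\omega(w,X)=-m\,\omega(X,Y).
$$
As $m\ne0$, the space $A\cap E$ is isotropic and has dimension at most $l$. Now (\ref{count}) gives $\dim\mathfrak s\le n-l$.

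5. {\it The two refinements.} If $\det J\not\equiv0$, repeat the argument with $\mathfrak p=0$ and with $w_s$ in place of $w$. The condition $[\delta,w_s]=0$ is void, so only relations of the first form occur.

If $v=X_H$, then $wH=(1-m)H$, and each monomial $y^k$ of $H$ gives $(k,\rho)=1-m$. Add the condition $\delta H=0$ to the definition of $\mathfrak s$. Steps 2--4 are unchanged, and now $v\in E$ is $\omega$-orthogonal to $A\cap E$. Since $v(C)\ne0$, some $v(y_i)$ has a nonzero constant term. The equality $[\delta,v]=0$ then forces $\delta(y_i)=0$ for all $\delta\in\mathfrak s$, so $v\notin A$. Hence $(A\cap E)\oplus\mathbb Fv$ is isotropic and $\dim(A\cap E)\le l-1$. By (\ref{count}), $\dim\mathfrak s\le n-l-1$. $\blacksquare$

\medskip
{\bf Corollary 1.} {\it For a Hamiltonian system as in Theorem 1 with rational $m\ne0$, the exponents span a $\mathbb Q$-vector space of dimension at most $n-l$. If $\det J\not\equiv0$, this dimension is at most $n/2$ at every balance.}

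Indeed, the map $\mathbb Q^n\to\mathbb C/\mathbb Q$, $k\mapsto(k,\rho)$, has a kernel of dimension at least $l+1$.

\medskip
{\bf Remark 1.} {\it If $m\ne0$ and $\det J\not\equiv0$, then $J$ may even be meromorphic at $C$. There are still $n/2$ independent vectors $k\in\mathbb Z^n$ with $(k,\rho)\in\mathbb Zm$.}

To see this, consider the $\mathcal O$-module of pairs $(q,P)$, where $q\in\mathcal O$ and $P=qJ$ has components in $\mathcal O$. It is nonzero, closed in the adic topology, and stable under $(q,P)\mapsto(wq+mq,L_wP)$. So it contains the weight components of its elements, and hence a nonzero pair with $w_sq=\varkappa q$ and $L_{w_s}P=(\varkappa+m)P$. Define $\mathfrak s$ by requiring $(k,a)=0$ whenever $k\in\mathbb Z^n$ and $(k,\rho)\in\mathbb Zm$. Each $\delta\in\mathfrak s$ commutes with $w$ and multiplies $q$ and $P$ by the same constant, so $L_\delta J=0$. Inequality (\ref{count}) and Steps 3 and 4 apply with $\mathfrak p=0$.

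\section{Hamilton equations}

Now fix $\Gamma$, a Poisson structure $J$ of any degree $m$ (zero is allowed), and a point $C$ with $\Gamma C\ne0$. Let $\mathcal H$ be the set of germs $H$ at $C$ with
$$
DH=(1-m)H,\qquad J(C)\,dH(C)=-\Gamma C.
$$
These are the Hamiltonians of degree $1-m$ for which $C$ is a balance of $\dot x=J\,dH$. We assume that $\mathcal H$ is not empty.

The pairings of \cite{BD} concern the subspace $W=\mathrm{Im}\,J(C)$ and say nothing about the other $n-2r$ exponents. To describe those, recall that the annihilator $\mathfrak g=\ker J(C)$ of $W$ is a Lie algebra with bracket $[df,dg]=d\{f,g\}(C)$. It is the linear part of the transverse Poisson structure \cite{We}.

\medskip
{\bf Theorem 2.} {\it There are an integer $\tau$ with
$$
0\le\tau\le R-r
$$
and affine functions $\alpha_1,\ldots,\alpha_{n-2r}$ on $\mathbb C^\tau$, whose linear parts have rank $\tau$, with the following property. The spectra of the Kovalevskaya matrices of the Hamiltonians $H\in\mathcal H$ are exactly the collections
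\begin{equation}\label{spec}
-1,\ 1-m;\qquad \sigma_j,\ -m-\sigma_j\quad(j=1,\ldots,r-1);\qquad \alpha_1(z),\ldots,\alpha_{n-2r}(z),
\end{equation}
with arbitrary $\sigma\in\mathbb C^{r-1}$ and $z\in\mathbb C^\tau$. In particular, the suitably ordered exponents satisfy at least $n-R+1$ independent affine relations whose coefficients do not depend on $H$.}

\medskip
At a regular point $r=R$, and there are exactly $n-R+1$ relations. The theorem says that degeneration of $J$ at the balance never lowers this number.

\medskip
{\it Proof.}

1. {\it Dependence on $H$.} At $C$ the identity $L_wJ=mJ$ reads $KJ+JK^T=-mJ$. So $W$ is $K$-invariant, and $K|_W+m/2\in\mathfrak{sp}(W)$. The vector $e=\Gamma C\in W$ has eigenvalue $-1$. This gives the first two groups in (\ref{spec}). The remaining exponents are the eigenvalues of $K^T:df\mapsto d(wf)$ on $\mathfrak g$. The identity
$$
(w+m)\{f,g\}=\{(w+m)f,g\}+\{f,(w+m)g\}
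$$
shows that $\Delta=K^T|_{\mathfrak g}+m$ is a derivation of $\mathfrak g$.

Any other element of $\mathcal H$ is $H+F$, where $DF=(1-m)F$ and $\zeta=dF(C)\in\mathfrak g$. Passing to it replaces $\Delta$ by $\Delta-\mathrm{ad}\,\zeta$. Since $D(C)=e\ne0$, the function $F$ can be prescribed freely on a hypersurface through $C$ transverse to $e$. Take $F(C)=0$. Then $dF(C)$ can be any covector annihilating $e$, and in particular any element of $\mathfrak g$.

If also $dF(C)=0$, the Hessian $B$ of $F$ can be any symmetric form with $Be=0$. Such an $F$ adds $J(C)B$ to $K$. This leaves $\Delta$ unchanged and adds to $K|_W$ an arbitrary element of $\mathfrak{sp}(W)$ annihilating $e$. In this way $K|_W$ can be made diagonal in a symplectic basis beginning with $e$, with any $\sigma_1,\ldots,\sigma_{r-1}$. It remains to find the spectra of the operators $\Delta-\mathrm{ad}\,\zeta$, $\zeta\in\mathfrak g$.

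2. {\it The transverse exponents.} Form the semidirect sum $\tilde{\mathfrak g}=\mathbb C\Delta\ltimes\mathfrak g$. Choose a Cartan subalgebra $\tilde{\mathfrak h}$ in it and put $\mathfrak h=\tilde{\mathfrak h}\cap\mathfrak g$. The root spaces of nonzero roots lie in $[\tilde{\mathfrak g},\tilde{\mathfrak g}]\subset\mathfrak g$. So $\mathfrak g$ is the direct sum of $\mathfrak h$ and these root spaces, and $\Pi=\tilde{\mathfrak h}\cap(\Delta+\mathfrak g)$ is a nonempty affine space parallel to $\mathfrak h$. Let $\beta_1,\ldots,\beta_{n-2r}$ be the weights of $\tilde{\mathfrak h}$ on $\mathfrak g$, with multiplicities, and let $\tau$ be the rank of their restrictions to $\mathfrak h$.

The regular elements of $\tilde{\mathfrak g}$ form a Zariski open cone, so they are dense in $\Delta+\mathfrak g$. By the conjugacy of Cartan subalgebras, each of them is carried into $\tilde{\mathfrak h}$ by an inner automorphism. Such automorphisms preserve $\Delta+\mathfrak g$. Hence a regular element of $\Delta+\mathfrak g$ has spectrum $(\beta_i(\xi))_i$ on $\mathfrak g$, for some $\xi\in\Pi$.

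These collections, taken in all orders, form a finite union of affine subspaces, which is closed. By continuity the same description holds for all elements of $\Delta+\mathfrak g$. Conversely, every $\xi\in\Pi$ occurs by Step 1. The functions $\beta_i-m$ on $\Pi$ factor through an affine space of dimension $\tau$, and we take them as the $\alpha_i$.

3. {\it The bound on $\tau$.} Renumber the weights so that $\beta_1,\ldots,\beta_\tau$ are independent on $\mathfrak h$, and choose $h_j\in\mathfrak h$ with $\beta_i(h_j)=\delta_{ij}$. By Lie's theorem, the root space of $\beta_i$ contains a vector $e_i\ne0$ with $[h_j,e_i]=\delta_{ij}e_i$ for all $j$. Choose $\eta\in\mathfrak g^*$ with $\eta|_{\mathfrak h}=0$ and $\eta(e_i)=1$. On the vectors $h_j,e_i$ the form $\eta([\cdot,\cdot])$ has the nondegenerate matrix
$$
\begin{pmatrix}0&\mathrm{Id}\\-\mathrm{Id}&*\end{pmatrix},
$$
so its rank is at least $2\tau$.

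Extend $\eta$ to a vector $y\in\mathbb C^n$. Split the space of covectors into a complement of $\mathfrak g$ and $\mathfrak g$ itself. Then
$$
J(C+\varepsilon y)=\begin{pmatrix}J_0+O(\varepsilon)&O(\varepsilon)\\ O(\varepsilon)&\varepsilon\,\eta([\cdot,\cdot])+O(\varepsilon^2)\end{pmatrix},
$$
where $J_0$ is nondegenerate of order $2r$. The Schur complement is $\varepsilon\,\eta([\cdot,\cdot])+O(\varepsilon^2)$. So the rank is at least $2r+2\tau$ for small $\varepsilon\ne0$, and $r+\tau\le R$. The affine space (\ref{spec}) therefore has dimension $r-1+\tau\le R-1$. $\blacksquare$

\medskip
On a semisimple Lie algebra the pairing extends to all $n$ exponents. Consider the equations $\dot x=[x,\nabla H]$ on a complex semisimple algebra, with $H$ a quadratic form. Here $g_i=1$ and $m=-1$. At a balance the element $\xi=\nabla H(C)$ satisfies $[\xi,C]=C$, so $C$ is nilpotent. Include it in an $\mathfrak{sl}_2$-triple $(C,h,f)$. The centralizer of $C$ is $\mathfrak g=\bigoplus_{j\ge0}\mathfrak g_j$, where $\mathrm{ad}\,h=j$ on $\mathfrak g_j$ (see \cite{CM}).

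\medskip
{\bf Corollary 2.} {\it Besides the $r$ pairs with sum $1$, for each $j\ge0$ there is a group of $\dim\mathfrak g_j$ exponents which is symmetric under $\rho\mapsto j+2-\rho$. These groups exhaust the spectrum. If $\mathfrak g_0=0$, all the exponents of the $j$-th group equal $1+j/2$.}

Indeed, $K$ acts as $1-\mathrm{ad}\,\xi$ modulo $W=\mathrm{Im}\,\mathrm{ad}\,C$, so $K^T$ acts on $\mathfrak g$ as $1+\mathrm{ad}\,\xi$. We have $\xi=h/2+z_0+z_1+\cdots$ with $z_j\in\mathfrak g_j$. By triangularity, the exponents are the eigenvalues of $1+j/2+\mathrm{ad}\,z_0$ on the spaces $\mathfrak g_j$. The element $z_0$ commutes with the triple. So it preserves the form $(x,(\mathrm{ad}\,f)^jy)$ on $\mathfrak g_j$, which is nondegenerate because the Killing form pairs highest and lowest weight vectors. The spectrum of $\mathrm{ad}\,z_0$ on $\mathfrak g_j$ is therefore symmetric about zero. (The numbers $1+j/2$ are the familiar weights of the Slodowy slice.)

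\section{Examples}

a) {\it Toda lattices.} Let $n=2N$, let the only nonzero brackets be $\{a_i,b_i\}=a_i$, and let $H=\frac12\sum G_{ij}b_ib_j-\sum a_i$. The weights of $a_i$ and $b_i$ are $2$ and $1$, and $m=-1$. At the balance $a_1=-b_1=2/G_{11}$, with the other coordinates zero, we have $r=1$ and $l=R=N$. The matrix $K$ is block triangular, with the known exponents \cite{AM}
$$
-1,\ 2;\qquad 1,\ \ 2-2G_{i1}/G_{11}\quad(i=2,\ldots,N).
$$
For generic $G$ there is just one pair (\ref{pair}), but there are exactly $N+1$ independent relations. So the bound $l+1$ of Theorem 1 and the bounds of Corollary 1 and Theorem 2 are attained. The example also shows that the new relations cannot in general be pairings.

\medskip
b) {\it Lotka--Volterra systems.} Let $\dot x_i=x_i\sum_jc_{ij}x_j$, where $n\ge8$ is even and $c$ is a generic skew-symmetric matrix with $c_{12}=1$. This system is Hamiltonian with $J^{ij}=c_{ij}x_ix_j$ and $H=\sum x_i$. At the balance $(1,-1,0,\ldots,0)$ the exponents are
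$$
-1,\ 1,\qquad 1+c_{i1}-c_{i2}\quad(i=3,\ldots,n).
$$
Only two independent integer vectors $k$ satisfy $(k,\rho)\in\mathbb Z$. This gives three limits on any extension of Theorem 1.
\begin{itemize}
\item The condition $m\ne0$ is needed, since here $m=0$ and $l=n/2$.
\item The Jacobi identity is needed, since $HJ$ is a generically nondegenerate invariant bivector of degree $1$.
\item The number $l$ cannot always be replaced by $R$. Add a variable $u$ of weight $1$ with $\dot u=0$. Then $uJ$ is an invariant Poisson structure of degree $1$ with $R=n/2$, and there are only three independent relations.
\end{itemize}

\medskip
c) {\it The Barnett--London equations.} A body that is magnetized by its rotation in a homogeneous field obeys
\begin{equation}\label{BL}
\dot M=M\times AM+\Lambda M\times\gamma,\qquad \dot\gamma=\gamma\times AM.
\end{equation}
Here $A=\mathrm{diag}(a_1,a_2,a_3)$, the numbers $I_i=1/a_i$ are the moments of inertia, and $\Lambda=\Lambda_1A$ with $\Lambda_1$ symmetric. In \cite{BD} Kozlov's question whether (\ref{BL}) is Hamiltonian is recorded as open. Exponents of the form $(-1,1,2,2,1+\sigma,1-\sigma)$, found there for a symmetric body, are offered as a tentative sign that it is not.

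By Corollary 2, this is exactly the form of the spectrum of Hamilton equations on $\mathfrak{so}(4,\mathbb C)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ at a balance lying in one summand, where $\mathfrak g_0=\mathfrak{sl}_2$ and $\dim\mathfrak g_2=1$. So such exponents are no obstruction. For an asymmetric body we can decide the question by solving the invariance equation directly, as Tsiganov did for the classical tops \cite{Ts}.

\medskip
{\bf Theorem 3.} {\it Let $I_1,I_2,I_3$ be distinct and satisfy the strict triangle inequalities, and let $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. The system \eqref{BL} has the form $\dot x=J\,dH$, with a Poisson structure $J$ and a function $H$ smooth near the origin of $\mathbb R^6$, if and only if $\Lambda$ is a multiple of $A$. Among all symmetric $\Lambda_1$, such a representation is impossible outside a proper algebraic subset.}

\medskip
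{\it Proof.}

The case $\Lambda=\lambda A$ is known (see \cite{BD}). One takes $H=-\frac12(M,AM)$ and the $e(3)$ bracket in the variables $M+\lambda\gamma$, $\gamma$.

Now let the numbers $\mu_i=\lambda_iI_i$ be not all equal. We claim that (\ref{BL}) has no nonzero invariant bivector with constant or linear components. This suffices. Indeed, $v$ is homogeneous quadratic, so the Taylor terms of $J$ and $H$ are separately invariant, and the claim gives $J=O(|x|^2)$. The six components of $v$ are linearly independent, so $dH(0)=0$. Then $J\,dH=O(|x|^3)$, a contradiction. The claim asserts the injectivity of a linear map depending linearly on $v$, which is a Zariski open condition on $\Lambda_1$. This gives the last statement.

Put $x_i=(M_i,\gamma_i)$. Below $i,j,k$ are distinct and no summation is implied. The Jacobian matrix of $v$ has zero diagonal blocks and off-diagonal blocks
$$
P_{ij}=\frac{\partial\dot x_i}{\partial x_j}=\varepsilon_{ijk}\begin{pmatrix}(a_k-a_j)M_k+\lambda_j\gamma_k&-\lambda_kM_k\\-a_j\gamma_k&a_kM_k\end{pmatrix},\qquad \det P_{ij}\not\equiv0.
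$$
A bivector $T$ is invariant if $v(T)=PT+TP^T$. The system is preserved by changing the signs of two of the $x_i$. So for linear $T$ we may treat each character of this group of order four separately.

1. {\it Constant bivectors and nontrivial characters.} For a nontrivial character, after renumbering, $T_{12}=0$, the blocks $T_{ii}$ depend on $x_3$ only, $T_{13}$ on $x_1$ only and $T_{23}$ on $x_2$ only. In this case, and also for constant $T$, the block $(1,2)$ of the invariance equation is
$$
(P_{12}T_{22}+T_{11}P_{21}^T)+P_{13}T_{32}+T_{13}P_{23}^T=0.
$$
The three terms depend on $x_3$, $x_2$, $x_1$ respectively and vanish at zero, so each is zero. Hence $T_{13}=T_{23}=0$. For constant $T$ we also get $T_{12}=0$, by symmetry. Put $c_i=T(dM_i,d\gamma_i)$. The lower right entry of the block $(i,j)$ gives $a_ic_i+a_jc_j=0$ for all $i\ne j$. So $T=0$.

2. {\it The trivial character.} Write $T$ as a bracket. Then $\{M_i,\gamma_i\}=0$ and
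\begin{gather*}
\{M_i,M_j\}=\varepsilon_{ijk}(p_kM_k+q_k\gamma_k),\qquad \{M_i,\gamma_j\}=\varepsilon_{ijk}(r_{ij}M_k+s_{ij}\gamma_k),\\
\{\gamma_i,\gamma_j\}=\varepsilon_{ijk}(u_kM_k+t_k\gamma_k).
\end{gather*}
We compare coefficients in $\frac{d}{dt}\{f,g\}=\{\dot f,g\}+\{f,\dot g\}$. Each equation below holds after any permutation of the indices $1,2,3$.

For $\{\gamma_1,\gamma_2\}$, the monomials $M_1M_2$, $\gamma_1\gamma_2$, $M_2\gamma_1$ give
\begin{equation}\label{e1}
a_2(u_3-u_1)=a_1(u_3-u_2),\quad s_{31}=s_{32},\quad a_3r_{31}=a_2(t_3-t_1)-\lambda_2u_3.
\end{equation}
The first equation says that $a_1(u_2-u_3)$ changes sign under a cyclic shift of the indices. After three shifts it equals its own negative, so all $u_i$ have a common value $u$. The second equation lets us write $s_{ij}=s_i$.

For $\{M_1,\gamma_1\}$, the monomials $M_3^2$, $M_3\gamma_3$, $\gamma_3^2$ give
\begin{gather}
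a_3r_{12}-(a_3-a_2)r_{21}+\lambda_3u=0,\label{e2}\\
a_2p_3=a_3s_1-(a_3-a_2)s_2+\lambda_3t_3-\lambda_2r_{21},\qquad q_3=-\mu_2s_2.\label{e3}
\end{gather}
So all $q_i$ have a common value $q$, and $\mu_is_i=-q$ for every $i$.

For $\{M_1,\gamma_2\}$ and $\{M_1,M_2\}$, the monomial $M_1\gamma_2$ gives respectively
\begin{equation}\label{e4}
\lambda_1r_{12}=\lambda_3r_{32},\qquad \lambda_1p_3-\lambda_3p_1=a_3q+\lambda_1s_1.
\end{equation}

Put $\kappa_3=I_1+I_2-I_3>0$, and define $\kappa_1,\kappa_2$ cyclically. For $i=1,3$ put $\theta_i=(I_i-2I_2)/(I_i\kappa_i)$. Then
$$
\theta_3-\theta_1=\frac{2(I_3-I_1)(I_1-I_2)(I_3-I_2)}{I_1I_3\kappa_1\kappa_3}\ne0.
$$
Substituting $r_{12}$ and $r_{21}$ from (\ref{e1}) into (\ref{e2}), we find
\begin{equation}\label{e5}
t_1-t_2=u\mu_3(I_1-I_2)/\kappa_3,\qquad r_{12}=uI_1\mu_3\theta_3.
\end{equation}
Likewise $r_{32}=uI_3\mu_1\theta_1$, and the first equation (\ref{e4}) gives $u\mu_1\mu_3=0$. If $u\ne0$, then at most one $\mu_i$ is nonzero. The cyclic sum of the first equation (\ref{e5}) shows that this one vanishes too, contrary to our assumption. So $u=0$, all $r_{ij}=0$, and all $t_i$ have a common value $t$.

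Now (\ref{e3}), together with the same equation with $1$ and $2$ interchanged, gives
$$
s_1-s_2=t\mu_3(I_1-I_2)/\kappa_3,\qquad p_3=s_1-tI_1\mu_3\theta_3.
$$
Likewise $p_1=s_3-tI_3\mu_1\theta_1$. Since $\lambda_3s_3=-a_3q$, the second equation (\ref{e4}) becomes $t\mu_1\mu_3(\theta_3-\theta_1)=0$. The argument used for $u$ now gives $t=0$. So all $s_i$ and $p_i$ have a common value $s$, and $\mu_is=-q$ for every $i$. As the $\mu_i$ are not all equal, $s=q=0$ and $T=0$. $\blacksquare$

\medskip
{\bf Remark 2.} {\it Theorem 3 does not cover dynamically symmetric bodies, the possible exceptional nondiagonal $\Lambda$, changes of time, or brackets that are not smooth at the origin.}

\end{document}
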